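\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\xd}{x^\dagger}

\title{Local Analysis of Inverse Problems: Sharp H\"older Exponents and Linear Convergence of the Landweber Iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the H\"older stability exponents $\alpha$ that guarantee local convergence of the nonlinear Landweber iteration. For a forward map between Hilbert spaces which is smooth of order $s$, the condition is $\alpha>\max\{1/s,1/3\}$, and the convergence is then linear. If the derivative at the solution has finite-dimensional kernel and closed range, the condition is $\alpha>1/s$, so that every exponent is admissible for smooth finite-dimensional problems. Both thresholds are sharp. In $p$-convex Banach spaces, with an arbitrary data space, a recentred iteration converges in both ranges, and linearly in the first. The theorem of de Hoop, Qiu and Scherzer requires $\alpha\ge1/2$ and gives a sublinear rate whenever $\alpha<1$.
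\end{abstract}

\section{Introduction}

This paper concerns iterative reconstruction for a nonlinear equation $F(x)=y$ between Banach spaces. Our information on the inverse map is a H\"older stability estimate
\begin{equation}\label{stab}
 \kappa\,\|x-\tilde x\|^{1/\alpha}\le\|F(x)-F(\tilde x)\|,\qquad 0<\alpha\le1,
\end{equation}
on a ball around a solution $\xd$. De Hoop, Qiu \& Scherzer \cite[Theorem 4.5]{HQS} proved that the Landweber iteration converges locally if $DF$ is Lipschitz and a Bregman distance version of \eqref{stab} holds with $\alpha>1/2$. Their rate for the Bregman distance is $O(k^{-\alpha/(1-\alpha)})$, and it is linear only for $\alpha=1$. They also treated $\alpha=1/2$ under a smallness condition.

Our main results enlarge the range of exponents as far as possible and improve the rate. Let $F$ be smooth of order $s>1$, where $s=2$ means that $DF$ is Lipschitz.
\begin{enumerate}
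\item For $\alpha>\max\{1/s,1/3\}$ the Landweber iteration converges locally in the Banach space setting of \cite{HQS}. Stability in norm suffices. In Hilbert spaces the convergence is \emph{linear} throughout this range. The same is true in Banach spaces if the duality mapping is recentred from time to time (Theorems \ref{thm:H}, \ref{thm:A} and \ref{thm:R}).
\item If $DF(\xd)$ has finite-dimensional kernel and closed range, then $\alpha>1/s$ suffices. For smooth finite-dimensional problems this is the \emph{whole range} $0<\alpha\le1$. In Hilbert spaces the rate of \cite{HQS} remains valid. Arbitrary Banach data spaces are covered by a larger gauge exponent or by recentring (Theorems \ref{thm:H}, \ref{thm:B} and \ref{thm:R}).
\item Neither threshold can be lowered. In infinite dimensions, convergence fails at $\alpha=1/3$ for a cubic polynomial. At that exponent, no deterministic method based on $F$, $DF$ and $D^2F$ has a uniform radius and rate of convergence (Theorem \ref{thm:S}).
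\end{enumerate}

The classical analysis of the iteration rests on the tangential cone condition; see Hanke, Neubauer \& Scherzer \cite{HNS} and, in Banach spaces, Kaltenbacher, Sch\"opfer \& Schuster \cite{KSS}. The stability approach was carried over to convex constraints in \cite{HQS2}, and to noisy data and regularized variants by Mittal \& Giri \cite{MG,MG2}. Ishida, Nagayasu \& Nakamura \cite{INN} and Ishida \& Nagayasu \cite{IN} developed it for the Levenberg--Marquardt method. These two recent papers keep the range $\alpha>1/2$ and the sublinear rate for the error, although \cite{IN} also bounds the stopping index of that method logarithmically in the noise level. We know of no result in this line of work that goes below $1/2$.

The threshold $1/3$ comes from applying \eqref{stab} to two points placed symmetrically about $\xd$, which cancels the second derivative. Below $1/3$ we use a vector-valued form of the Bochnak--{\L}ojasiewicz inequality \cite{BL}, together with a Lyapunov--Schmidt reduction in the spirit of Simon \cite{Si}. For analytic least squares problems in Euclidean space, convergence of gradient descent is known from the {\L}ojasiewicz inequality \cite{AMA}, and so is the relation between growth and gradient exponents; see \cite{JO}. That special case of item 2 is therefore not new. We allow finite smoothness, infinite dimensions and arbitrary norms on the data. Restarting mirror descent is an established technique for sharp convex problems \cite{RA,DW}. The use of a Moreau envelope as a Lyapunov function follows Davis \& Drusvyatskiy \cite{DD}.

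Section \ref{sec:2} introduces the iterations. Section \ref{sec:3} contains the assumptions and the estimate on which all convergence proofs rest. Hilbert spaces are treated in Section \ref{sec:4}, Banach spaces in Section \ref{sec:5}, and sharpness in Section \ref{sec:6}. Section \ref{sec:7} applies the results to Electrical Impedance Tomography.

\section{Landweber iteration in Banach spaces}\label{sec:2}

Let $X$ and $Y$ be real Banach spaces and let $F(\xd)=y$. Let $\B\subset\mathcal D(F)$ be the open ball of radius $\rho$ about $\xd$. We write
\[
 \phi(x)=\|F(x)-y\|.
\]
The letters $c$ and $C$ denote positive constants that may change from line to line.

\subsection{Duality mappings and Bregman distances}

We assume throughout that $X$ is smooth and $p$-convex, with $p\ge2$ and $1/p+1/q=1$. The space $Y$ is arbitrary. The duality mapping $J_p:X\to X^*$, that is, the derivative of $\frac1p\|\cdot\|^p$, is then a bijection. For $r>1$ we fix a selection $j_r:Y\to Y^*$ with $\langle j_r(R),R\rangle=\|R\|^r$ and $\|j_r(R)\|=\|R\|^{r-1}$. The Bregman distance is
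\[
 \Delta_p(x,w)=\tfrac1p\|w\|^p-\tfrac1p\|x\|^p-\langle J_p(x),w-x\rangle .
\]
It tends to zero as $x\to w$. If $J_p(x^+)=J_p(x)-\xi$, direct computation gives
\begin{align}
 \Delta_p(x^+,w)-\Delta_p(x,w)&=\langle\xi,w-x\rangle+\Delta_p(x^+,x),\label{three}\\
 \Delta_p(x^+,x)+\Delta_p(x,x^+)&=\langle\xi,x-x^+\rangle.\label{two}
\end{align}
Since $X$ is $p$-convex and $X^*$ is $q$-smooth, there are $C_p,G_q>0$ such that
\begin{equation}\label{geom}
 \Delta_p(x,w)\ge\frac{C_p}{p}\|x-w\|^p,\qquad
 \Delta_p(x^+,x)\le\frac{G_q}{q}\|\xi\|^q ;
\end{equation}
see \cite[Chapter 2]{SKHK}. If $p=2$ and $X$ is $2$-smooth, then also $\Delta_2(x,w)\le C\|x-w\|^2$.

\subsection{Landweber iteration and recentring}

The Landweber iteration with stepsize $\mu>0$ is
\begin{equation}\label{LW}
 J_p(x_{k+1})=J_p(x_k)-\mu\,DF(x_k)^*j_r(F(x_k)-y).
\end{equation}
Unless stated otherwise, $r=p$, which is the iteration of \cite{HQS}. In Hilbert spaces we take $p=r=2$.

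The \emph{recentred iteration} runs in cycles. Cycle $n$ has a centre $z_n$, with $z_0=x_0$, and a parameter $\theta_n\in(0,\frac14]$. Starting from $u_0=z_n$, it performs the steps
\begin{equation}\label{RLW}
 J_p(u_{j+1}-z_n)=J_p(u_j-z_n)-\mu\,\theta_n^{p-1}DF(u_j)^*j_p(F(u_j)-y).
\end{equation}
At the first $j$ with $\phi(u_j)\le(1-\theta_n)\phi(z_n)$ the cycle ends, and $z_{n+1}=u_j$. We number the iterates of all cycles consecutively as $x_0,x_1,\dots$. If a residual vanishes, the sequence is continued as a constant. One step of \eqref{RLW} costs the same as one step of \eqref{LW}.

To obtain rates we use the following fact. For $b>0$,
\begin{equation}\label{rec}
 0\le e_{k+1}\le e_k-c\,e_k^{1+b}\ \text{ for all }k
 \quad\Longrightarrow\quad e_k\le(cbk)^{-1/b}.
\end{equation}
Indeed, convexity of $t^{-b}$ gives $e_{k+1}^{-b}\ge e_k^{-b}+cb$ as long as $e_{k+1}>0$.

\section{Smoothness and H\"older stability}\label{sec:3}

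Write $s=m+\beta$ with an integer $m\ge1$ and $0<\beta\le1$. We call $F$ \emph{smooth of order $s$} if it has bounded Fr\'echet derivatives up to order $m$ on $\B$ and
\[
 \|D^mF(x)-D^mF(\tilde x)\|\le M\|x-\tilde x\|^\beta\qquad\forall x,\tilde x\in\B .
\]
Then $F$ is also smooth of every order in $(1,s)$. Put $\sigma=\min\{s,2\}$. There are $\hat L,L>0$ such that, on $\B$,
\begin{equation}\label{taylor}
\begin{gathered}
 \|DF(x)\|\le\hat L,\qquad \|DF(x)-DF(\tilde x)\|\le L\|x-\tilde x\|^{\sigma-1},\\
 \|F(\tilde x)-F(x)-DF(x)(\tilde x-x)\|\le L\|x-\tilde x\|^\sigma .
\end{gathered}
\end{equation}
Set $c_s=2/s$ for $1<s\le2$, and $c_s=2^{s-2}/(s(s-1))$ for $2<s\le3$.

\begin{assumption}\label{ass}
$F$ is smooth of order $s>1$, and one of the following holds.
\begin{enumerate}
\item[(A)] Estimate \eqref{stab} holds for all $x,\tilde x\in\B$. Either $\alpha>\max\{1/s,1/3\}$, or else $s\le3$, $\alpha=1/s$ and $2^s\kappa>c_sM$.
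\item[(B)] Estimate \eqref{stab} holds for all $x\in\B$ and $\tilde x=\xd$. Moreover, $s\ge2$, $\alpha>1/s$, and $DF(\xd)$ has finite-dimensional kernel and closed range.
\end{enumerate}
We put $a=1$ in case (A) and $a=\alpha$ in case (B).
\end{assumption}

\begin{remark}
By \eqref{geom}, the hypotheses of \cite[Theorem 4.5]{HQS} imply (A) with $s=2$. The critical conditions in (A) read $4\kappa>M$ for $s=2$ and $24\kappa>M$ for $s=3$. In Hilbert spaces, \cite[Theorem 3.3]{HQS} requires $2\kappa>M$. The condition on $DF(\xd)$ in (B) is automatic if $\dim X<\infty$.
\end{remark}

\begin{lemma}\label{lem:lip}
In case (A) there is $\lambda>0$ with $\|DF(\xd)h\|\ge\lambda\|h\|$ for all $h\in X$. On a smaller ball about $\xd$ we have $\|F(x)-F(\tilde x)\|\ge\frac\lambda2\|x-\tilde x\|$.
\end{lemma}

\begin{proof}
We may assume $s\le3$. Let $\|h\|=t<\rho$ and
\[
 S=F(\xd+h)-F(\xd-h)-2DF(\xd)h .
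\]
For $s\le2$ and for $s>2$, respectively, we write
\begin{align*}
 S&=\int_{-1}^1\big[DF(\xd+\tau h)-DF(\xd)\big]h\,d\tau,\\
 S&=\int_0^1(1-\tau)\big[D^2F(\xd+\tau h)-D^2F(\xd-\tau h)\big](h,h)\,d\tau .
\end{align*}
In both cases $\|S\|\le c_sMt^s$. Hence \eqref{stab} gives
\[
 2\|DF(\xd)h\|\ge\kappa(2t)^{1/\alpha}-c_sMt^s .
\]
By (A), the right-hand side is positive for some fixed $t\in(0,\rho)$. Homogeneity in $h$ yields the first assertion. The second holds on any ball on which $\|DF(x)-DF(\xd)\|\le\lambda/2$.
\end{proof}

In case (B) the derivative may have a kernel, and the tangential cone condition may fail, as it does for $F(x)=x^3$ at $0$. We replace the direction $x-\xd$ in that condition by another vector of at most comparable length. We start with polynomials; $|\cdot|$ denotes the Euclidean norm.

\begin{lemma}\label{lem:poly}
Let $P:\R^d\to\R^{d'}$ be a polynomial with $P(0)=0$, and let $\eta>0$. For every $u$ sufficiently close to $0$ there is $w\in\R^d$ with
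\[
 |w|\le2|u|,\qquad |P(u)-DP(u)w|\le\eta|P(u)| .
\]
\end{lemma}

\begin{proof}
The set $\Sigma$ of points $u$ for which no such $w$ exists is semialgebraic, by the Tarski--Seidenberg theorem. Taking $w=0$ shows that $P\ne0$ on $\Sigma$. Suppose that $0\in\overline\Sigma$. The curve selection lemma \cite[Proposition 8.1.13]{BCR} provides a real analytic curve $\chi$ with $\chi(0)=0$ and $\chi(t)\in\Sigma$ for small $t>0$. Write
\[
 \chi(t)=\chi_0t^l+O(t^{l+1}),\qquad P(\chi(t))=P_0t^i+O(t^{i+1}),
\]
with $\chi_0\ne0$ and $P_0\ne0$. Since $P(0)=0$, we have $i\ge l\ge1$. Put $w=t\chi'(t)/i$. Then $|w|/|\chi(t)|\to l/i\le1$, and
\[
 P(\chi(t))-DP(\chi(t))w=P(\chi(t))-\frac ti\frac{d}{dt}P(\chi(t))=O(t^{i+1}).
\]
Thus $\chi(t)\notin\Sigma$ for small $t>0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop}
Let Assumption \ref{ass} hold and let $\eta>0$. There are a closed ball $U\subset\B$ about $\xd$ and a constant $K$ such that every $x\in U$ admits a vector $v\in X$ with
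\begin{equation}\label{key}
\begin{gathered}
 \|x-\xd\|\le K\phi(x)^a,\qquad \|v\|\le K\phi(x)^a,\\
 \|F(x)-y-DF(x)v\|\le\eta\,\phi(x).
\end{gathered}
\end{equation}
In case (A) one can take $v=x-\xd$.
\end{proposition}

\begin{proof}
In case (A), combine Lemma \ref{lem:lip} with \eqref{taylor}, taking $K=2/\lambda$. In case (B), the first inequality is \eqref{stab}. To construct $v$, normalize $\xd=0$ and $y=0$, and put $A=DF(0)$.

\emph{Step 1: reduction to the kernel.} Let $X_0=\ker A$ and let $X_1$ be a closed complement. Since $AX$ is closed, $A:X_1\to AX$ is an isomorphism. Let $W$ be an algebraic complement of $AX$ in $Y$; it need not be closed. Let $T$ be the Taylor polynomial of $F$ at $0$ of degree $m$.

We construct a polynomial $\zeta=\zeta_2+\dots+\zeta_m:X_0\to X_1$, with $\zeta_i$ homogeneous of degree $i$. The terms of degree at most one in $T(u+\zeta(u))$ vanish. For $2\le i\le m$, the term of degree $i$ is $A\zeta_i(u)+Q_i(u)$, where $Q_i$ depends only on $\zeta_2,\dots,\zeta_{i-1}$. Split each of the finitely many coefficients of $Q_i$ according to $Y=AX\oplus W$, and choose $\zeta_i$ to cancel the components in $AX$.

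Let $P(u)$ be the sum of the terms of degree at most $m$ in $T(u+\zeta(u))$. Its coefficients span a finite-dimensional space $Y_0\subset W$. As $AX$ is closed and $Y_0\cap AX=\{0\}$,
\begin{equation}\label{transv}
 \|e+Az\|\ge c(\|e\|+\|z\|)\qquad\forall e\in Y_0,\ z\in X_1 .
\end{equation}
Taylor's formula for $G(u)=F(u+\zeta(u))$ gives
\[
 G(u)=P(u)+O(\|u\|^s),\qquad DG(u)=DP(u)+O(\|u\|^{s-1}).
\]
Stability gives $\|G(u)\|\ge c\|u\|^{1/\alpha}$ for small $u$. Because $s>1/\alpha$, it follows that
\begin{equation}\label{small}
 \|u\|^s=o(\|P(u)\|)\qquad\text{as }u\to0 .
\end{equation}

\emph{Step 2: choice of $v$.} Write $x=u+\zeta(u)+z$ with $u\in X_0$ and $z\in X_1$. For small $x$ we have $\|u\|+\|z\|\le C\|x\|$. Put $\omega=\|P(u)\|+\|z\|$. Since $DF$ is Lipschitz, \eqref{small} yields, as $x\to0$,
\begin{equation}\label{Fx}
 F(x)=G(u)+Az+O(\|x\|\,\|z\|)=P(u)+Az+o(\omega).
\end{equation}
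By \eqref{transv}, $\phi(x)\ge c\,\omega$.

Fix $\eta'>0$. By Lemma \ref{lem:poly} and the equivalence of norms on $X_0$ and on $Y_0$, for small $u$ there is $w\in X_0$ with
\[
 \|w\|\le C\|u\|,\qquad \|P(u)-DP(u)w\|\le\eta'\|P(u)\| .
\]
Set $v=w+D\zeta(u)w+z$. Then $\|v\|\le C\|x\|\le C\phi(x)^\alpha$. Moreover,
\begin{align*}
 DF(x)v&=DF(u+\zeta(u))(w+D\zeta(u)w)+Az+O(\|x\|\,\|z\|)\\
 &=DG(u)w+Az+o(\omega)=DP(u)w+Az+o(\omega).
\end{align*}
Subtracting this from \eqref{Fx}, we obtain $\|F(x)-DF(x)v\|\le\eta'\omega+o(\omega)$. This is at most $\eta\phi(x)$ if $\eta'$ and $U$ are small enough.
\end{proof}

\section{Convergence rates -- Hilbert spaces}\label{sec:4}

\begin{theorem}\label{thm:H}
Let $X$ and $Y$ be Hilbert spaces, let Assumption \ref{ass} hold, and let $0<\mu<2/\hat L^2$. If $x_0$ is sufficiently close to $\xd$, then the residuals of \eqref{LW} are nonincreasing and $x_k\to\xd$. If $a=1$, in particular in case (A), there is $\vartheta<1$ such that
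\begin{equation}\label{lin}
 \|x_k-\xd\|\le C\vartheta^k\|x_0-\xd\| .
\end{equation}
In case (B) with $\alpha<1$,
\begin{equation}\label{sub}
 \|x_k-\xd\|\le Ck^{-\alpha/(2-2\alpha)} .
\end{equation}
In case (A), the radius of convergence, $C$ and $\vartheta$ depend only on $\mu,s,\alpha,\kappa,\rho,M$ and the bounds for the derivatives of $F$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop} with $\eta=\frac12$. Let $x\in U$ with $0<\phi:=\phi(x)\le\epsilon$. Put $R=F(x)-y$, $g=DF(x)^*R$ and $x^+=x-\mu g$. Since $\|x-\xd\|\le K\epsilon^a$ and $\|g\|\le\hat L\epsilon$, we have $x^+\in U$ if $\epsilon$ is small. From $\langle g,v\rangle=\langle R,DF(x)v\rangle\ge\frac12\phi^2$ we get
\begin{equation}\label{grad}
 \|g\|\ge\phi^{2-a}/(2K).
\end{equation}
Next,
\[
 \|R-\mu DF(x)g\|^2\le\phi^2-\mu(2-\mu\hat L^2)\|g\|^2 .
\]
The vector $F(x^+)-y$ differs from $R-\mu DF(x)g$ by at most $L\mu^\sigma\|g\|^\sigma\le C\phi$ in norm. Therefore
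\[
 \phi(x^+)^2\le\phi^2-\mu(2-\mu\hat L^2)\|g\|^2+C\phi\|g\|^\sigma .
\]
The last term is $o(\|g\|^2)$ as $\epsilon\to0$. This is clear if $\sigma=2$. If $\sigma<2$, we are in case (A), and $\phi\le2K\|g\|$ by \eqref{grad}. For small $\epsilon$ we conclude that
\[
 \phi(x^+)^2\le\phi^2-c\,(\phi^2)^{2-a}.
\]
Thus the set $\{x\in U:\phi(x)\le\epsilon\}$, which is a neighbourhood of $\xd$, is invariant. If $a=1$, the residuals decay geometrically. Otherwise \eqref{rec} gives $\phi(x_k)^2\le Ck^{-1/(1-a)}$. The bounds $\|x_k-\xd\|\le K\phi(x_k)^a$ and $\phi(x_0)\le\hat L\|x_0-\xd\|$ give \eqref{lin} and \eqref{sub}. In case (A), all constants used, including $\lambda$, depend only on the listed quantities.
\end{proof}

\section{Convergence rates -- Banach spaces}\label{sec:5}

Here the stepsize condition is
\begin{equation}\label{step}
 \nu:=1-\frac{G_q}{q}\mu^{q-1}\hat L^q>0 .
\end{equation}
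We first consider \eqref{LW} and then the recentred iteration.

\begin{theorem}\label{thm:A}
Assume (A) and \eqref{step}. If $x_0$ is sufficiently close to $\xd$, then the iterates \eqref{LW} converge to $\xd$, and $d_k=\Delta_p(x_k,\xd)$ is nonincreasing. If, in addition, $\Delta_p(x,\xd)\le C\phi(x)^{bp}$ near $\xd$ for some $b\in(0,1)$, then $d_k=O(k^{-b/(1-b)})$. If $p=2$ and $X$ is $2$-smooth, then \eqref{lin} holds.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop} with $\eta=\nu/2$ and $v=x-\xd$. By \eqref{geom}, small sublevel sets of $\Delta_p(\cdot,\xd)$ lie in $U$. For $x_k\in U$, \eqref{three} and \eqref{geom} give
\[
 d_{k+1}-d_k\le-\mu(1-\eta)\phi(x_k)^p+\frac{G_q}q\mu^q\hat L^q\phi(x_k)^p=-\frac{\mu\nu}2\phi(x_k)^p .
\]
So these sublevel sets are invariant, and $\|x_k-\xd\|\le K\phi(x_k)\to0$. Under the additional estimate, $d_{k+1}\le d_k-cd_k^{1/b}$, and \eqref{rec} applies. If $p=2$ and $X$ is $2$-smooth, then $d_k\le C\|x_k-\xd\|^2\le C\phi(x_k)^2$. Hence $d_{k+1}\le(1-c)d_k$.
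\end{proof}

\begin{remark}
Every sequence covered by \cite[Theorems 3.2 and 4.5]{HQS} eventually enters the neighbourhoods in Theorems \ref{thm:H} and \ref{thm:A}, and its stepsize is admissible here. For $p=2$, all these sequences therefore converge linearly. For $p>2$ this is false; see Example \ref{ex}.
\end{remark}

We turn to case (B). If $\alpha>1/2$, then \eqref{taylor} gives $\|DF(\xd)h\|\ge\kappa\|h\|^{1/\alpha}-L\|h\|^2$ for small $h$. As in Lemma \ref{lem:lip}, (A) then holds on a smaller ball with exponent $1$. So it suffices to consider $\alpha\le1/2$. The next theorem assumes that
\begin{equation}\label{Q}
 c_1\|x-\tilde x\|^2\le\Delta_p(x,\tilde x)\le c_2\|x-\tilde x\|^2\qquad\text{for }x,\tilde x\text{ near }\xd ,
\end{equation}
with $c_1,c_2>0$. This holds if $p=2$ and $X$ is $2$-smooth. It holds for every $p\ge2$ if $X$ is a Hilbert space and $\xd\ne0$, or if $X=\R^N$ carries a weighted $\ell^p$ norm and no coordinate of $\xd$ vanishes.

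\begin{theorem}\label{thm:B}
Assume (B) with $\alpha\le1/2$, and \eqref{Q}. Let $\mu>0$ and $r>3-2\alpha$; for instance, $r=p\ge3$. If $x_0$ is sufficiently close to $\xd$, then the iterates \eqref{LW} satisfy
\[
 \|x_k-\xd\|\le Ck^{-\alpha/(r-2\alpha)} .
\]
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop} with $\eta=\frac12$, and shrink $U$ so that \eqref{Q} holds on it. Put $\ell=L/c_1$ and, for $x,u\in U$,
\[
 e(x,u)=\phi(u)+\ell\Delta_p(x,u),\qquad E(x)=\inf_{u\in U}e(x,u).
\]
Then $0\le E\le\phi$. From $\|x-u\|\le(e(x,u)/L)^{1/2}$ and $\|u-\xd\|\le Ke(x,u)^\alpha$ we obtain
\begin{equation}\label{E1}
 \|x-\xd\|\le CE(x)^\alpha\qquad\text{if }E(x)\le1 .
\end{equation}

Let $x\ne\xd$ be close to $\xd$ and write $\phi=\phi(x)$. For $0\le\tau\le1$ the point $x-\tau v$ lies in $U$. By \eqref{key}, \eqref{taylor} and \eqref{Q},
\[
 E(x)\le e(x,x-\tau v)\le(1-\tau/2)\phi+C\tau^2\phi^{2\alpha}.
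\]
Taking $\tau$ to be a small multiple of $\phi^{1-2\alpha}$ gives
\begin{equation}\label{E2}
 \phi-E(x)\ge c\,\phi^{2-2\alpha}.
\end{equation}

The next iterate is given by $J_p(x^+)=J_p(x)-tg$, where
\[
 t=\mu\phi^{r-1},\qquad g=\phi^{1-r}DF(x)^*j_r(F(x)-y),\qquad\|g\|\le\hat L .
\]
By \eqref{two} and \eqref{geom}, $\|x^+-x\|^{p-1}\le Ct$, so $x^+\in U$. Then \eqref{two} and \eqref{Q} give $\|x^+-x\|\le Ct$ and $\Delta_p(x^+,x)\le Ct^2$.

Test $F(u)-y$ with the unit functional $\phi^{1-r}j_r(F(x)-y)$ and use \eqref{taylor}. For every $u\in U$ this gives
\[
 \langle g,u-x\rangle\le\phi(u)-\phi+L\|u-x\|^2\le e(x,u)-\phi .
\]
Hence, by \eqref{three},
\[
 E(x^+)\le e(x^+,u)\le e(x,u)+\ell t\,(e(x,u)-\phi)+Ct^2 .
\]
We take the infimum over $u$ and use \eqref{E2}:
\[
 E(x^+)\le E(x)-c\,\phi^{r+1-2\alpha}+C\phi^{2r-2}.
\]
As $r>3-2\alpha$, the last term can be absorbed for $x$ close to $\xd$. Since $\phi\ge E(x)$, we arrive at
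\[
 E(x^+)\le E(x)-cE(x)^{r+1-2\alpha}.
\]
By \eqref{E1}, the neighbourhood $\{x\in U:E(x)\le\epsilon\}$ of $\xd$ is invariant for small $\epsilon$. Now \eqref{rec} and \eqref{E1} complete the proof.
\end{proof}

Recentring removes all extra conditions on the spaces and restores linear convergence in case (A).

\begin{theorem}\label{thm:R}
Let Assumption \ref{ass} and \eqref{step} hold. Take $\theta_n=\frac14$ in case (A), and $\theta_n=\min\{\frac14,\phi(z_n)\}$ in case (B). If $x_0$ is sufficiently close to $\xd$, then every cycle of \eqref{RLW} terminates and $x_k\to\xd$. In case (A) the convergence is linear, that is, \eqref{lin} holds. In case (B),
\[
 \|x_k-\xd\|\le Ck^{-\alpha/(1+p-p\alpha)} .
\]
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop} with $\eta=\frac14$. Consider a cycle with parameter $\theta$ and centre $z\in U$, where $0<\phi:=\phi(z)\le\epsilon$. Let $v$ be the vector belonging to $z$, and put
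\[
 w=z-4\theta v,\qquad h=\|w-z\|\le4K\theta\phi^a .
\]
For small $\epsilon$, the ball of radius $C_p^{-1/p}h$ about $w$ lies in $U$, and
\begin{equation}\label{hsmall}
 L(1+C_p^{-\sigma/p})h^\sigma\le\theta\phi .
\end{equation}
Indeed, in case (A) we have $h\le K\phi$, $\theta=\frac14$ and $\sigma>1$. In case (B) we have $\sigma=2$ and $h^2\le16K^2\phi^{2\alpha}\,\theta\phi$. By \eqref{key} and \eqref{taylor},
\begin{equation}\label{phiw}
 \phi(w)\le(1-3\theta)\phi+Lh^\sigma .
\end{equation}

Let $d_j=\Delta_p(u_j-z,w-z)$, so that $d_0=h^p/p$. Suppose that $d_j\le d_0$ and that the cycle does not end at $u_j$, that is, $\psi:=\phi(u_j)>(1-\theta)\phi$. By \eqref{geom}, $\|u_j-w\|\le C_p^{-1/p}h$. Using \eqref{taylor}, \eqref{phiw} and \eqref{hsmall}, we find
\begin{align*}
 \langle j_p(F(u_j)-y),DF(u_j)(u_j-w)\rangle
 &\ge\psi^{p-1}\big(\psi-\phi(w)-L\|u_j-w\|^\sigma\big)\\
 &\ge\psi^{p-1}\big(\psi-(1-2\theta)\phi\big)\ge\theta\psi^p .
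\end{align*}
Since $(p-1)q=p$, \eqref{three} and \eqref{geom} yield
\[
 d_{j+1}\le d_j-\mu\theta^p\psi^p+\frac{G_q}q\mu^q\hat L^q\theta^p\psi^p
 \le d_j-\mu\nu\,(3\theta\phi/4)^p .
\]
By induction, $d_j\le d_0$ throughout the cycle. The number of steps is therefore at most
\begin{equation}\label{count}
 \frac{h^p}{p\mu\nu(3\theta\phi/4)^p}\le C\phi^{-p(1-a)} .
\end{equation}
All iterates of the cycle lie in $U$ and within $C\phi^a$ of $\xd$. The new centre has a smaller residual, so the argument applies to every cycle.

In case (A), the cycles have bounded length and each reduces the residual by the factor $3/4$. This proves \eqref{lin}.

In case (B), take $\epsilon\le\frac14$, so that $\phi(z_{n+1})\le\phi(z_n)-\phi(z_n)^2$. For $t\le1$, at most $C/t$ centres have residual in $[t,2t)$. Summing \eqref{count} over dyadic intervals shows that every iterate $x_k$ of cycle $n$ has $k\le C\phi(z_n)^{-1-p(1-\alpha)}$. Together with $\|x_k-\xd\|\le C\phi(z_n)^\alpha$, this gives the rate.
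\end{proof}

\begin{remark}
Theorems \ref{thm:H} and \ref{thm:R} extend to noisy data with $\|y^\delta-y\|\le\delta$ and $\delta$ small. Take $\eta=\frac19$ in Proposition \ref{prop}. At points of $U$ where $\|F(x)-y^\delta\|\ge8\delta$, the inequalities \eqref{key} hold for $y^\delta$, with the constants $\frac14$ and $\frac98K$. Both proofs thus apply until the first iterate, respectively centre, whose residual is below $8\delta$. Its error is at most $K(9\delta)^a$. In case (A) it is reached in $O(|\log\delta|)$ steps.
\end{remark}

\section{Sharpness of the exponents}\label{sec:6}

On a ball, \eqref{stab} implies the same estimate for every smaller exponent, with another constant. It is therefore enough to give counterexamples at the thresholds. All spaces in the following theorem are Hilbert spaces, and \eqref{stab} holds for all pairs $x,\tilde x$.

\begin{theorem}\label{thm:S}\
\begin{enumerate}
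\item[(a)] For every $s>1$ there is a map $F:\R\to\R^2$, smooth of order $s$ and stable with $\alpha=1/s$, with the following property. For every $\mu>0$, the iteration \eqref{LW} fails to converge to $\xd=0$ from every sufficiently small $x_0\ne0$.
\item[(b)] There is a cubic polynomial $F:\ell^2\to\ell^2\oplus\ell^2$, stable with $\alpha=1/3$ and satisfying $24\kappa=M$ for $s=3$, with the following property. For $0<\mu<2/\hat L^2$, every neighbourhood of $\xd=0$ contains a nonempty open set of starting points from which \eqref{LW} converges to a point that is not a solution.
\item[(c)] Let $X=\ell^2$, $Y=X^{\otimes3}\oplus\R$, $k\in\mathbb N$ and $0<\delta\le1$. Consider any deterministic method that is given $y$ and $x_0=0$, evaluates $F$, $DF$ and $D^2F$ at $k$ adaptively chosen points, and returns $\hat x$. There are a cubic polynomial $F$ and data $y=F(\xd)$ such that $\|x_0-\xd\|=\delta\le\|\hat x-\xd\|$. Here $\alpha=1/3$, $\kappa=1/4$, and the derivatives of $F$ on the unit ball about $\xd$ are bounded by absolute constants.
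\end{enumerate}
\end{theorem}

\begin{proof}
In (a) and (b) we have $y=0$, and \eqref{LW} reads $x_{k+1}=x_k-\mu\nabla\Phi(x_k)$ with $\Phi=\frac12\|F\|^2$.

(a) Let $F(0)=0$ and
\[
 F(t)=\big(\operatorname{sgn}(t)|t|^s,\ 3s|t|^s\sin\log|t|\big).
\]
The $j$th derivative is $O(|t|^{s-j})$ for $t\ne0$, so $F$ is smooth of order $s$ on bounded intervals. The first component gives \eqref{stab} with $\alpha=1/s$ and $\kappa=2^{1-s}$. The function $\Phi$ is even, and for $t=e^\tau$,
\[
 \Phi'(t)=t^{2s-1}\big(s+9s^3\sin^2\tau+9s^2\sin\tau\cos\tau\big).
\]
The bracket is positive if $\sin\tau=0$. If $\tan\tau=-1/(2s)$, it equals $s(1-5s^2)/(1+4s^2)<0$. Hence zeros of $\Phi'$ accumulate at $0$ from both sides. Since $\Phi''(t)=O(|t|^{2s-2})$, the map $t\mapsto t-\mu\Phi'(t)$ is increasing near $0$. There it preserves every interval between two zeros of $\Phi'$. Every small $x_0\ne0$ lies in such an interval that is bounded away from $0$.

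(b) With $a_n=2^{-n}$ for $n\ge1$, and $x=(\xi_n)_n$, define
\[
 F(x)=\big((\xi_n(\xi_n-a_n))_n,\ \|x\|^2x\big).
\]
For $x=z+h$ and $\tilde x=z-h$,
\[
 \big\langle\|x\|^2x-\|\tilde x\|^2\tilde x,\,h\big\rangle
 =2(\|z\|^2+\|h\|^2)\|h\|^2+4\langle z,h\rangle^2\ge2\|h\|^4 .
\]
This gives \eqref{stab} with $\alpha=1/3$ and $\kappa=1/4$. Only the second component contributes to the Lipschitz constant of $D^2F$, which is $M=6$. We have
\[
 \Phi(x)=\tfrac12\sum_n\xi_n^2(\xi_n-a_n)^2+\tfrac12\|x\|^6 .
\]
Let $e_n$ be the $n$th unit vector. Then $\nabla\Phi(te_n)=[t(t-a_n)(2t-a_n)+3t^5]e_n$. For large $n$ the bracket is negative at $t=\frac78a_n$ and positive at $t=a_n$, so it has a zero $t_n$ in between. The Hessian at $t_ne_n$ is diagonal. Its entries are $a_j^2+3t_n^4$ for $j\ne n$, and
\[
 6t_n^2-6a_nt_n+a_n^2+15t_n^4\in\big[\tfrac13a_n^2,\ a_n^2+15t_n^4\big]
\]
for $j=n$. Since $\hat L\ge\|DF(0)\|=a_1$, we have $\mu a_1^2<2$. Thus $\|I-\mu D^2\Phi(t_ne_n)\|<1$ for large $n$. So $t_ne_n$ is an attracting fixed point, and $0\ne t_ne_n\to0$.

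(c) We use a resisting oracle, as in \cite{NY}. For a unit vector $e$, let
\[
 F_e(x)=\big(x^{\otimes3}-\langle x,e\rangle^3e^{\otimes3},\ \langle x,e\rangle^3\big),\qquad y=(0,\delta^3),\qquad\xd=\delta e .
\]
The map $F_e$ is $x\mapsto x^{\otimes3}$ followed by a linear isometry, so the bounds for its derivatives do not depend on $e$. For $x\ne\tilde x$ put $f=(x-\tilde x)/\|x-\tilde x\|$. Testing with $f^{\otimes3}$ gives
\[
 \|x^{\otimes3}-\tilde x^{\otimes3}\|\ge\langle x,f\rangle^3-\langle\tilde x,f\rangle^3\ge\tfrac14\|x-\tilde x\|^3 .
\]
At points orthogonal to $e$, the map $F_e$ and its first two derivatives coincide with those of $F_0(x)=(x^{\otimes3},0)$. Run the method with $F_0$ and $y$. Choose $e$ orthogonal to the $k$ evaluation points and to the output $\hat x$. The run with $F_e$ is then identical, and $\|\hat x-\delta e\|\ge\delta$.
\end{proof}

Parts (a) and (b) show that the threshold $\max\{1/s,1/3\}$ in (A) is sharp for every $s$. Part (a) does the same for the threshold $1/s$ in (B). Part (b) also shows that the constant $24$ is sharp and that the hypothesis on $DF(\xd)$ in (B) cannot be dropped.

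\begin{example}\label{ex}
Let $X=Y=\R$, $F(x)=(x-1)^n$ with $n$ odd, and $\xd=1$. Then \eqref{stab} holds with $\alpha=1/n$. If $nr>2$ and $h_0=x_0-1>0$ is small, the errors $h_k=x_k-1$ of \eqref{LW} decrease to zero and satisfy
\[
 h_{k+1}=h_k-\Big(\frac{\mu n}{p-1}+o(1)\Big)h_k^{nr-1}.
\]
Hence $h_k$ is of exact order $k^{-1/(nr-2)}=k^{-\alpha/(r-2\alpha)}$. The rates in \eqref{sub} and in Theorem \ref{thm:B} are therefore attained for $\alpha=\frac13,\frac15,\dots$. For $n=1$ and $r=p>2$, the example shows that \eqref{LW} need not converge linearly in case (A) without recentring.
\end{example}

\section{Example: Electrical Impedance Tomography}\label{sec:7}

Let $\Omega\subset\R^d$ be a smooth bounded domain. Let $F(\gamma)=\Lambda_\gamma$ be the Dirichlet-to-Neumann map of $\nabla\cdot(\gamma\nabla u)=0$, regarded as an element of
\[
 Y=\mathcal L(H^{1/2}(\partial\Omega),H^{-1/2}(\partial\Omega)).
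\]
Let $X$ be \emph{any} finite-dimensional subspace of $L^\infty(\Omega)$, equipped with the $L^p$ norm, $p\ge2$. Let $\gamma^\dagger\in X$ have a positive lower bound. By a Neumann series, $F$ extends holomorphically to complex conductivities near $\gamma^\dagger$. In particular, it is smooth of every order on a small ball.

Suppose only that $\gamma^\dagger$ is an isolated solution in $X$. Then H\"older stability follows as in C\^arstea \cite{Ca}. Indeed, let $(f_i)_{i\ge1}$ be dense in the unit sphere of $H^{1/2}(\partial\Omega)$, and put
\[
 \Psi(\gamma)=\sum_{i,j}2^{-i-j}\big\langle(\Lambda_\gamma-\Lambda_{\gamma^\dagger})f_i,f_j\big\rangle^2\le\phi(\gamma)^2 .
\]
The series converges uniformly in a complex neighbourhood of $\gamma^\dagger$. So $\Psi$ is real analytic on $X$ near $\gamma^\dagger$, with an isolated zero there. The {\L}ojasiewicz inequality \cite{Lo} gives $\Psi(\gamma)\ge c\|\gamma-\gamma^\dagger\|^{2/\alpha}$ near $\gamma^\dagger$ for some $\alpha\in(0,\frac12]$. We have no lower bound for $\alpha$, but (B) holds whatever its value.

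Consequently, the recentred iteration converges locally at an algebraic rate for every $p\ge2$. So does \eqref{LW} with $p=2$ and $r=3$. If $\Omega$ is planar and simply connected, then $\Lambda_\gamma$ determines $\gamma$ among all bounded conductivities with a positive lower bound, by Astala \& P\"aiv\"arinta \cite{AP}. The conclusion then holds for every such $X$ and $\gamma^\dagger$.

For the piecewise constant conductivities considered in \cite{HQS}, the Lipschitz estimate of Alessandrini \& Vessella \cite{AV} gives (A). The recentred iteration then converges linearly for every $p\ge2$.

\section{Discussion}

In Hilbert spaces, the exponents for which H\"older stability on a ball forces local convergence of the Landweber iteration are now known exactly. For smooth maps, the relevant threshold is $1/3$. Above it the problem is locally Lipschitz stable and the convergence is linear. At and below it, convergence can fail in infinite dimensions, but it persists when the derivative at the solution has finite-dimensional kernel and closed range.

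We note three limitations. The radius of convergence in case (B) is not explicit. In case (B) outside Hilbert spaces, we prove convergence without recentring only under \eqref{Q} and for $r>3-2\alpha$; we do not know whether these conditions are needed. Finally, we use stability on a full ball, as in \cite{HQS}. Conditional estimates on sets with empty interior are not covered, unless the problem can be restricted to a subspace as in Section \ref{sec:7}.

\end{document}
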